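\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rA}{\mathrm{A}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Recognition of 15-vertex triangulations of the quaternionic projective plane}
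\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaifullin (2023) classified the $15$-vertex triangulations of~$\HP^2$ with at least four symmetries. He conjectured that every $15$-vertex integral homology $8$-manifold that is not a homology sphere is a combinatorial manifold PL homeomorphic to~$\HP^2$, and proved this when there are at least four symmetries. We show that an arbitrary $15$-vertex simplicial complex with a nontrivial cup product in degree~$8$, over any field, is a combinatorial $8$-manifold. This proves the first half of the conjecture and extends the classification to all such complexes, in particular to homology manifolds over any field. We also show that such a complex is PL homeomorphic to~$\HP^2$ whenever it admits an involution. So the second half of the conjecture remains open only for the trivial symmetry group and the group of order~$3$. As a special case, we obtain a proof without computer calculations of Gorodkov's theorem that the Brehm--K\"uhnel complexes triangulate~$\HP^2$.
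\end{abstract}

\maketitle

\section{Introduction}\label{section_intro}

All simplicial complexes in this paper are finite, and $\F$ stands for an arbitrary field. We write $\Sym(K)$ for the group of simplicial automorphisms of a complex~$K$, and $\rC_n$, $\rS_n$, $\rA_n$ for the cyclic, symmetric, and alternating groups.

A \textit{combinatorial $d$-manifold} is a complex whose vertex links are PL spheres of dimension $d-1$. An \textit{$R$-homology $d$-manifold}, where $R$ is $\Z$ or~$\F$, is a pure $d$-dimensional complex in which the link of each nonempty simplex~$\sigma$ has the $R$-homology of~$S^{d-|\sigma|}$. The number~$15$ in the title comes from the following theorem.

\begin{theorem}[Brehm, K\"uhnel~\cite{BrKu87}]\label{thm_BK}
A combinatorial $d$-manifold that is not a PL sphere has at least $3d/2+3$ vertices. If it has exactly that many, then $d\in\{2,4,8,16\}$ and it is a manifold like a projective plane in the sense of Eells and Kuiper~\cite{EeKu62}.
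\end{theorem}

Novik~\cite{Nov98} obtained an analogue for homology manifolds. In dimension~$8$ there are infinitely many manifolds like a projective plane, and they are distinguished by the first Pontryagin class~\cite{Kra03}. Brehm and K\"uhnel~\cite{BrKu92} found three $15$-vertex examples, with symmetry groups $\rA_5$, $\rA_4$, and~$\rS_3$. Gorodkov~\cite{Gor19} identified them with~$\HP^2$ by evaluating Gaifullin's combinatorial formula for~$p_1$ on a computer. The strongest classification result known to us is the following one, whose proof is also computer assisted.

\begin{theorem}[Gaifullin~\cite{Gai24a}]\label{thm_Gai}
Let $K$ be a $15$-vertex $\Z$-homology $8$-manifold with $H_*(K;\Z)\ncong H_*(S^8;\Z)$. Up to conjugation, there are ten possibilities for the subgroup $\Sym(K)\subset\rS_{15}$. They are isomorphic to
\begin{equation}\label{eq_groups}
\rA_5,\quad \rA_4,\quad \rC_6\times\rC_2,\quad \rC_7,\quad \rS_3,\quad \rC_6,\quad \rC_5,\quad \rC_3,\quad \rC_2,\quad \rC_1,
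\end{equation}
and each is realized by a triangulation of\/~$\HP^2$. If $|\Sym(K)|>3$, then $K$ is one of $75$ explicitly listed combinatorial triangulations of\/~$\HP^2$.
\end{theorem}

Gaifullin conjectures that, with no assumption on symmetries, such a~$K$ is a combinatorial manifold and is PL homeomorphic to~$\HP^2$, see \cite[Conjecture~10.1(1)]{Gai24a}. The first half goes back to Arnoux and Marin~\cite[\S 20]{ArMa91}. He also asks whether the list of $75$ triangulations remains complete for $\F_p$-homology manifolds \cite[Question~10.2(1)]{Gai24a}.

We do not need to assume that $K$ is a manifold of any kind, or even that it is $8$-dimensional.

\begin{defin}
A complex $K$ has a \textit{nontrivial product in degree~$d$ over~$\F$} if there are classes $a\in H^i(K;\F)$ and $b\in H^j(K;\F)$ with $i,j>0$, $i+j=d$, and $ab\ne0$.
\end{defin}

Here is our main result.

\begin{theorem}\label{thm_main}
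Let $K$ be a simplicial complex with at most $15$ vertices that has a nontrivial product in degree~$8$ over some field.
\begin{enumerate}
\item $K$ is a $15$-vertex combinatorial $8$-manifold like a projective plane.
\item If $|\Sym(K)|$ is even, then $K$ is PL homeomorphic to~$\HP^2$.
\item $\Sym(K)$ is one of the ten groups~\eqref{eq_groups}. If $|\Sym(K)|>3$, then $K$ is one of the $75$ triangulations of Theorem~\ref{thm_Gai}. Thus $K$ is PL homeomorphic to~$\HP^2$, except possibly when $\Sym(K)$ is trivial or isomorphic to~$\rC_3$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor_hm}
The conclusions of Theorem~\ref{thm_main} hold for every $R$-homology $8$-manifold~$K$ with at most $15$ vertices and $H_*(K;R)\ncong H_*(S^8;R)$, where $R$ is $\Z$ or any field.
\end{cor}

This answers Gaifullin's question affirmatively and proves the first half of his conjecture. The second half is proved for the symmetry group~$\rC_2$, for which no classification is available and only individual examples had been identified with~$\HP^2$. We do not prove the second half for~$\rC_3$ and~$\rC_1$. Assertion~(3) is a direct consequence of (1), (2), and Theorem~\ref{thm_Gai}. Assertions (1) and~(2) involve no computer calculations. Since each Brehm--K\"uhnel complex has an involution, (2) contains Gorodkov's theorem.

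Assertion~(1) rests on a result valid in all dimensions. A complex~$K$ on a set~$V$ \textit{satisfies complementarity} if every partition of~$V$ into two parts has exactly one part in~$K$.

\begin{theorem}\label{thm_rigid}
Let $K$ be an $n$-vertex simplicial complex with a nontrivial product in degree~$d$ over~$\F$. Then $n\ge 3d/2+3$, and equality holds if and only if $K$ satisfies complementarity. In the case of equality, $K$ is an $\F$-homology $d$-manifold and
$$
H^*(K;\F)\cong\F[u]/(u^3),\qquad \deg u=d/2.
$$
\end{theorem}

The inequality is known. Arnoux and Marin~\cite[\S 20]{ArMa91} proved it, and derived complementarity from equality, for the square of an even-degree class over~$\F_2$; for general products see~\cite{GMP20}. The new point is that the extremal complexes are homology manifolds. Here we adapt McCrory's characterization of homology manifolds by a cohomology class supported on the diagonal~\cite{McC77}.

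Assertion~(2) is a special case of a criterion that does not mention symmetries. For a partition~$\pi$ of the vertex set of~$K$ into blocks, let $K/\pi$ be the complex whose simplices are the sets of blocks with union in~$K$. Let $\CP^2_9$ be K\"uhnel's $9$-vertex complex projective plane.

\begin{theorem}\label{thm_pairs}
Let $K$ be a $15$-vertex combinatorial $8$-manifold like a projective plane. Suppose that $K/\pi\cong\CP^2_9$ for some partition~$\pi$ of the vertices into six pairs and three singletons. Then $K$ is PL homeomorphic to~$\HP^2$.
\end{theorem}

The idea is that a neighbourhood of $\CP^2_9$ in~$K$ embeds in $\CP^2\times\R^6$ with codimension two. If this embedding were locally flat, its normal bundle would be a plane bundle, and $p_1(K)$ could be read off from the Euler class. Most of the work goes into proving local flatness along the simplices of codimension at most four, which suffices.

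Sections~\ref{section_compl} and~\ref{section_diag} contain the proof of Theorem~\ref{thm_rigid}. In Section~\ref{section_comb} we pass from homology manifolds to combinatorial manifolds. Section~\ref{section_knots} is devoted to knots in joins. In Section~\ref{section_p1} we prove Theorem~\ref{thm_pairs} and finish the proof of Theorem~\ref{thm_main}. Section~\ref{section_conclude} lists what remains open.

\section{Cup products and complementarity}\label{section_compl}

In this section and the next, coefficients are in~$\F$. We do not distinguish a complex from its geometric realization. A complex on a set~$V$ need not use all elements of~$V$ as vertices. For $W\subseteq V$, we denote by~$K[W]$ the full subcomplex on~$W$. It is a deformation retract of $K\setminus K[V\setminus W]$. The \textit{Alexander dual} of~$K$ is
$$
K^*=\{\sigma\subseteq V\colon V\setminus\sigma\notin K\}.
$$
We have $K^{**}=K$, and complementarity means that $K=K^*$. With any coefficients, there is an isomorphism
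\begin{equation}\label{eq_AD}
\widetilde H_k(K)\cong\widetilde H^{|V|-3-k}(K^*),
\end{equation}
natural with respect to inclusions of complexes on~$V$, see~\cite{BjTa09}.

The next lemma is the standard Lusternik--Schnirelmann argument.

\begin{lem}\label{lem_LS}
Let $a,b\in H^*(K)$ be classes of positive degrees with $ab\ne0$. If $\sigma\in K$, then both $a$ and~$b$ restrict nontrivially to $K[V\setminus\sigma]$. In particular, $K\subseteq K^*$.
\end{lem}

\begin{proof}
The open sets $K\setminus K[V\setminus\sigma]$ and $K\setminus K[\sigma]$ cover~$K$. Both classes vanish on the first set, which retracts by deformation onto a simplex. If one of them also vanished on the second set, their product would be zero. In particular, $V\setminus\sigma$ is not a simplex of~$K$.
\end{proof}

\begin{propos}\label{propos_compl}
Let $K$ be a complex on an $n$-element set~$V$ with a nontrivial product in degree~$d$. Then $n\ge 3d/2+3$. If $n=3d/2+3$, then $K=K^*$.
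\end{propos}

\begin{proof}
Let $ab\ne0$, where $\deg a=i\le j=\deg b$ and $i+j=d$. Choose a simplicial $d$-cycle~$z$ with $\langle ab,z\rangle\ne0$. Let $T\subseteq K$ consist of the simplices occurring in~$z$ and their faces. Then $ab$ is nonzero on~$T$.

Fix a $d$-simplex $A\in T$ and put $B=V\setminus A$. By Lemma~\ref{lem_LS} we have $H^j(T[B])\ne0$, so $|B|\ge j+2$. Hence
$$
n\ge d+j+3\ge 3d/2+3.
$$
Suppose that equality holds. Then $i=j=m$, where $d=2m$, and $|B|=m+2$, and $T[B]$ is the boundary~$\partial B$ of the simplex~$B$.

Orient the full simplex on~$V$. Define an $(m+1)$-cochain~$c$ on it by letting $c(\rho)$ be the coefficient in~$z$ of the complementary simplex $V\setminus\rho$, taken with the complementary orientation. The equation $\partial z=0$ says that $\delta c=0$. Therefore $c=\delta u$ for an $m$-cochain~$u$ on the full simplex. If $c(\rho)\ne0$, then $V\setminus\rho\in T$, that is, $\rho\notin T^*$. So $u$ defines a class in~$H^m(T^*)$. It can be restricted to~$T$, since $T\subseteq T^*$ by Lemma~\ref{lem_LS}.

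We have $u(\partial B)=c(B)\ne0$. So there are $\lambda,\mu\in\F$ such that $a-\lambda u$ and $b-\mu u$ vanish on~$T[B]$. By Lemma~\ref{lem_LS}, these two classes annihilate every class of positive degree in~$H^*(T)$. Thus $ab=\lambda\mu u^2$ on~$T$. It follows that $u^2$ is nonzero on~$T$, and hence on~$T^*$. Applying Lemma~\ref{lem_LS} to~$T^*$, we obtain $T^*\subseteq T$. Therefore all inclusions in the chain
$$
T\subseteq K\subseteq K^*\subseteq T^*\subseteq T
$$
are equalities.
\end{proof}

\section{A class supported on the diagonal}\label{section_diag}

The following proposition is a variant of McCrory's theorem~\cite[Theorem~1]{McC77}. We include a proof, since our polyhedron is not known in advance to be a pseudomanifold.

\begin{propos}\label{propos_diag}
Let $X$ be a compact polyhedron and $\Delta\subset X\times X$ the diagonal. Suppose that $\theta\in H^d(X\times X)$ vanishes on $(X\times X)\setminus\Delta$.
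\begin{enumerate}
\item For every $\alpha\in H^*(X)$, we have $(\alpha\times1)\theta=(1\times\alpha)\theta$.
\item If the restriction of~$\theta$ to $X\times\{x\}$ is nonzero, then $H^*(X,X\setminus x)$ is one-dimensional and is concentrated in degree~$d$.
\end{enumerate}
\end{propos}

\begin{proof}
Lift $\theta$ to a class $\tilde\theta\in H^d(X\times X,(X\times X)\setminus\Delta)$. Let $S\subseteq X$ be closed, put $\Delta_S=\{(s,s)\colon s\in S\}$, and let $\alpha\in H^*(X,X\setminus S)$. We claim that
\begin{equation}\label{eq_sym}
(\alpha\times1)\tilde\theta=(1\times\alpha)\tilde\theta\quad\text{in}\quad H^*(X\times X,(X\times X)\setminus\Delta_S).
\end{equation}
Since $X$ is a Euclidean neighbourhood retract, there are an open neighbourhood~$U$ of~$\Delta$ and a homotopy $h\colon U\times I\to X$ between the two projections that is stationary on~$\Delta$. Then $h^{-1}(S)\cap(\Delta\times I)=\Delta_S\times I$. So the product of~$h^*\alpha$ with the pullback of~$\tilde\theta$ lies in $H^*(U\times I,(U\setminus\Delta_S)\times I)$. Its restrictions to the two ends of the cylinder coincide, and excision gives~\eqref{eq_sym}. For $S=X$ we obtain assertion~(1).

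Now take $S=\{x\}$ and put $H=H^*(X,X\setminus x)$. By the K\"unneth formula, the group in~\eqref{eq_sym} is $H\otimes H$. Let $B$ be a closed cone neighbourhood of~$x$ and $B^\circ$ the corresponding open cone. The inclusion
$$
(X,X\setminus B)\times(B^\circ,B^\circ\setminus x)\subset(X,X\setminus x)\times(X,X\setminus x)
$$
induces an isomorphism in cohomology. The set $(X\setminus B)\times B^\circ$ misses~$\Delta$, and $B^\circ$ is contractible. Hence $\tilde\theta$ restricts to $(X,X\setminus B)\times B^\circ$ as $\theta_x\times1$, where $\theta_x\in H$ is the restriction of~$\tilde\theta$ to $X\times\{x\}$. Therefore $(1\times\alpha)\tilde\theta=\pm\theta_x\otimes\alpha$ for homogeneous~$\alpha$. In the same way, $(\alpha\times1)\tilde\theta=\alpha\otimes\theta'_x$ for some $\theta'_x\in H$. So \eqref{eq_sym} reads
$$
\alpha\otimes\theta_x'=\pm\theta_x\otimes\alpha.
$$
By assumption, $\theta_x\ne0$. Hence every homogeneous $\alpha\in H$ is a multiple of~$\theta_x$.
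\end{proof}

To construct such a class we use the \textit{deleted product}
$$
D=\bigcup_{\sigma,\tau\in K,\ \sigma\cap\tau=\varnothing}\sigma\times\tau\subset K\times K.
$$
It is a deformation retract of $(K\times K)\setminus\Delta$, see~\cite{Hu60}. The double mapping cylinder of the two projections $D\to K$ is the deleted join of~$K$ with itself. If $K=K^*$ and $|V|=n$, then this deleted join is a sphere of dimension $n-2$ by Bier's theorem, see~\cite[Section~5.6]{Mat03}.

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
In view of Proposition~\ref{propos_compl}, we may assume that $K=K^*$. Let $ab\ne0$ be a nontrivial product in degree~$d$. If $B$ is a minimal non-simplex, then $V\setminus B\in K$. By Lemma~\ref{lem_LS}, both $a$ and~$b$ are nonzero on $K[B]=\partial B$. So $\deg a=\deg b=m$, where $d=2m$, and all minimal non-simplices have $m+2$ elements. The maximal simplices are their complements. Hence
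\begin{equation}\label{eq_dim}
2m\le\dim K=n-m-3.
\end{equation}

In particular, $H^{d+1}(S^{n-2})=0$. The Mayer--Vietoris sequence of the double mapping cylinder shows that the map $H^d(K)\oplus H^d(K)\to H^d(D)$ is onto. So there are $p,q\in H^d(K)$ such that
$$
\theta=a\times b-p\times1-1\times q
$$
vanishes on~$D$, and hence on $(K\times K)\setminus\Delta$. By Proposition~\ref{propos_diag}(1) we have $(b\times1)\theta=(1\times b)\theta$. Comparing the components in $H^{2m}(K)\otimes H^m(K)$, we find that
$$
ba\times b=\pm\,p\times b.
$$
Thus $p=\pm ab\ne0$. The restriction of~$\theta$ to every $K\times\{x\}$ equals~$-p$. By Proposition~\ref{propos_diag}(2), the local cohomology of~$K$ at every point is that of~$\R^d$.

For $x$ in the interior of a simplex~$\sigma$, we have $H_k(K,K\setminus x)\cong\widetilde H_{k-|\sigma|}(\link(\sigma,K))$. So $K$ is an $\F$-homology $d$-manifold. Then \eqref{eq_dim} is an equality, that is, $n=3d/2+3$.

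Finally, $K$ contains the $m$-skeleton of the full simplex. So it is connected and $H^k(K)=0$ for $0<k<m$. It is orientable over~$\F$, since $H^{2m}(K)\ne0$. Poincar\'e duality gives $H^{2m}(K)\cong\F$ and $H^k(K)=0$ for $m<k<2m$. By~\eqref{eq_AD} we have $H^m(K)\cong H_{2m}(K)\cong\F$. As $ab\ne0$, the cohomology ring is as stated.
\end{proof}

\section{From homology manifolds to combinatorial manifolds}\label{section_comb}

We need two results on manifolds with few vertices.

\begin{theorem}[Walkup~\cite{Wal70}]\label{thm_Walkup}
A connected combinatorial $3$-manifold with at most $10$ vertices is either $S^3$ or an $S^2$-bundle over~$S^1$.
\end{theorem}

\begin{theorem}[Bagchi, Datta~{\cite[Corollary~3]{BaDa05}}]\label{thm_BD}
A combinatorial $k$-manifold with at most $k+8$ vertices and the $\F_2$-homology of~$S^k$ is a PL sphere.
\end{theorem}

\begin{propos}\label{propos_comb}
An $\F$-homology $d$-manifold with at most $d+7$ vertices is a combinatorial manifold.
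\end{propos}

\begin{proof}
We prove by induction on~$k$ that every $k$-dimensional link~$L$ of a nonempty simplex is a PL sphere. It has at most $k+7$ vertices and the $\F$-homology of~$S^k$. By the inductive hypothesis, it is a combinatorial manifold. The assertion is clear for $k\le2$ and follows from Theorem~\ref{thm_Walkup} for $k=3$. If $\F$ has characteristic~$2$, it follows from Theorem~\ref{thm_BD}.

Suppose that $k\ge4$ and the characteristic is not~$2$. Then $L$ is orientable, and the groups $H_i(L;\Z)$ with $0<i<k$ are finite. The complement of a closed $k$-simplex in~$L$ retracts by deformation onto a complex~$J$ with at most six vertices, and $H_i(L;\Z)\cong H_i(J;\Z)$ for $i<k$. Either $J$ is a simplex or $J\subseteq\partial\Delta^5=S^4$. In the latter case, Alexander duality identifies the torsion of $H_i(J;\Z)$ with that of $\widetilde H_{2-i}(S^4\setminus J;\Z)$, which is zero for $i\ge2$. Hence $H_i(L;\Z)=0$ for $2\le i<k$. Since $k-2\ge2$, we also have
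$$
H_1(L;\Z)\cong H^{k-1}(L;\Z)=0.
$$
So $L$ is an integral homology sphere, and Theorem~\ref{thm_BD} applies.
\end{proof}

\begin{remark}
For $\Z$-homology and $\F_2$-homology manifolds, Proposition~\ref{propos_comb} is immediate from the theorem of Bagchi and Datta. This consequence does not seem to have been noticed in connection with the conjecture of Arnoux and Marin, cf.~\cite[Section~1]{Gai24b}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}(1)]
By Theorem~\ref{thm_rigid}, $K$ is a $15$-vertex $\F$-homology $8$-manifold with $H^4(K;\F)\ne0$. It remains to apply Proposition~\ref{propos_comb} and Theorem~\ref{thm_BK}.
\end{proof}

\begin{proof}[Deduction of Corollary~\ref{cor_hm} from Theorem~\ref{thm_main}]
By the universal coefficient theorem, we may assume that $R$ is a field~$\F$. The complex~$K$ is connected, since each component has at least $10$ vertices. It is a combinatorial manifold by Proposition~\ref{propos_comb}. The complement of a closed $8$-simplex~$A$ retracts by deformation onto a complex with at most six vertices, so $H_7(K\setminus A;\F)=0$. Hence $H_8(K;\F)$ maps onto $H_8(K,K\setminus A;\F)\cong\F$, and $K$ is orientable over~$\F$. By assumption, $H^i(K;\F)\ne0$ for some $0<i<8$. Poincar\'e duality now gives a nontrivial product in degree~$8$.
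\end{proof}

\section{Knots in joins}\label{section_knots}

In this section a \textit{sphere} is a simplicial complex that is a PL sphere. Embeddings are not assumed to be locally flat. We use standard facts on regular neighbourhoods~\cite{RoSa72} and classical knots~\cite{Rol76}. In particular, if $J$ is a subcomplex of a sphere~$\Sigma$ and collapses to~$J'$, then the inclusion $\Sigma\setminus J\subset\Sigma\setminus J'$ is a homotopy equivalence.

Let $\Sigma$ be a sphere and $L$ a subcomplex of the suspension $\Sigma*\{v,v'\}$. Here and below $\{v,v'\}$ denotes two points not joined by an edge. We put
$$
L_0=L\cap\Sigma,\qquad X_0=\Sigma\setminus L_0.
$$
If $v\in L$, we put $X_v=\Sigma\setminus\link(v,L)$. Otherwise, we let $X_v$ be the cone over~$\Sigma$. The space $X_{v'}$ is defined in the same way.

\begin{lem}\label{lem_pushout}
The complement of~$L$ in $\Sigma*\{v,v'\}$ is homotopy equivalent to the homotopy pushout of the inclusions $X_v\leftarrow X_0\to X_{v'}$.
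\end{lem}

\begin{proof}
Let $t\in[-1,1]$ be the suspension coordinate, with $t(v)=1$. Let $Z_+$ and~$Z_-$ be the parts of the complement where $t>0$ and $t<0$. The open sets
$$
Z_+\cup\bigl(X_0\times(-1,1)\bigr),\qquad Z_-\cup\bigl(X_0\times(-1,1)\bigr)
$$
cover the complement and intersect in $X_0\times(-1,1)$. Pushing along the coordinate~$t$ shows that they are homotopy equivalent to~$X_v$ and~$X_{v'}$, respectively.
\end{proof}

\begin{lem}\label{lem_susp}
Suppose that $L$ is a $q$-sphere, where $q\ge1$, and $\dim\Sigma=q+1$. Let $Z$ be the complement of~$L$ in $\Sigma*\{v,v'\}$.
\begin{enumerate}
\item If $v,v'\notin L$, then $X_0$ has two components, both acyclic, and $Z\simeq S^1$.
\item If $v\in L$ and $v'\notin L$, then $L_0$ is a PL ball bounded by $\link(v,L)$, the space~$X_0$ is contractible, and $Z\simeq X_v$.
\item If $v,v'\in L$ and $q\le2$, then both inclusions $X_0\to X_v$ and $X_0\to X_{v'}$ are homotopy equivalences, and $Z\simeq X_v$.
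\end{enumerate}
\end{lem}

\begin{proof}
In case~(1), the first claim is Alexander duality, and $Z$ is homotopy equivalent to the suspension of~$X_0$. In case~(2), $L_0$ is the closure of the complement of the star of~$v$ in~$L$. So it is a ball, and it collapses to a point.

In case~(3), deleting the open star of~$v$ from~$L$ leaves an arc or a disc that contains the star of~$v'$. A triangulated arc or disc collapses onto any contractible subcomplex. The collapse onto the star of~$v'$ removes only simplices of~$L_0$. Thus $L_0$ collapses to $\link(v',L)$ and, by symmetry, to $\link(v,L)$. In all cases the claim about~$Z$ follows from Lemma~\ref{lem_pushout}.
\end{proof}

This collapsing argument is not available for $q=3$. Instead we use a second suspension coordinate.

\begin{lem}\label{lem_square}
Let $\Sigma$ be a $3$-sphere, $Q=\{v,v'\}*\{w,w'\}$ a square, and $L\subset\Sigma*Q$ a $3$-sphere. Suppose that, for every edge~$\varepsilon$ of~$Q$ belonging to~$L$, the circle $\link(\varepsilon,L)$ is unknotted in~$\Sigma$. Then $(\Sigma*Q)\setminus L\simeq S^1$.
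\end{lem}

\begin{proof}
Put $\Sigma'=\Sigma*\{w,w'\}$. If $v\in L$, then Lemma~\ref{lem_susp}, applied to the $2$-sphere $\link(v,L)\subset\Sigma'$, shows that $\Sigma'\setminus\link(v,L)\simeq S^1$. The same holds for~$v'$. So if one of $v$ and~$v'$ is not in~$L$, the assertion follows from Lemma~\ref{lem_susp}(1),(2).

Suppose that $v,v'\in L$, and put $M=\Sigma'\setminus L$. The complex $L\cap\Sigma'$ is obtained from~$L$ by deleting two disjoint open stars. By excision, the inclusions of $\link(v,L)$ and $\link(v',L)$ into it are homology equivalences. By Alexander duality, so are the inclusions
$$
\Sigma'\setminus\link(v,L)\leftarrow M\to\Sigma'\setminus\link(v',L).
$$
In particular, $M$ has the homology of a circle. It suffices to prove that $M$ is homotopy equivalent to a graph. Indeed, both inclusions will then be homotopy equivalences, and Lemma~\ref{lem_pushout} will complete the proof.

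Put $C=L\cap\Sigma$ and $X=\Sigma\setminus C$. By Lemma~\ref{lem_pushout}, $M$ is the homotopy pushout of
$$
X_w\leftarrow X\to X_{w'}.
$$
Here $X_w=\Sigma\setminus\link(w,L)$ if $w\in L$, and $X_w$ is contractible otherwise. If $w\in L$, then $X_w$ is the space~$X_0$ of Lemma~\ref{lem_susp} for the $2$-sphere $\link(w,L)\subset\Sigma*\{v,v'\}$. So it is a union of two open balls (by Alexander's theorem), or is contractible, or is homotopy equivalent to the complement of an unknot. Thus $X_w$, and likewise~$X_{w'}$, is homotopy equivalent to a graph.

The space $L\setminus C$ retracts by deformation onto $L\cap Q$. Alexander duality in the two $3$-spheres $\Sigma$ and~$L$ gives
$$
\widetilde H_i(X;\Z)\cong\widetilde H^{2-i}(C;\Z)\cong\widetilde H_i(L\cap Q;\Z).
$$
There are two cases.
\smallskip

\textsl{Case 1: $Q\not\subset L$.} Then $L\cap Q$ is a nonempty forest, so all components of~$X$ are acyclic. Each of them is homeomorphic to the interior of a compact PL submanifold of~$S^3$. An acyclic such submanifold is bounded by a $2$-sphere and hence is a ball. So $X$ is homotopy equivalent to a finite set, and $M$ to a graph.
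\smallskip

\textsl{Case 2: $Q\subset L$.} Let $E$ be a regular neighbourhood of~$C$ in~$\Sigma$, and $E'\simeq X$ the closure of its complement. Both have the homology of a circle, so their common boundary is a torus. The circle $\kappa=\link(\{v,w\},L)$ is a meridian of~$Q$ in~$L$. Since $C$ is a deformation retract of $L\setminus Q$, this circle generates $H_1(C;\Z)=H_1(E;\Z)$.

Assume that $E'$ is not a solid torus. Then, by Alexander's torus theorem, $E$ is a solid torus, and it is knotted. So $\kappa$ is a satellite with winding number~$\pm1$ of a nontrivial knot. Such a satellite is nontrivial, contrary to the hypothesis. Hence $X\simeq S^1$.

The composition $X\to X_w\to\Sigma\setminus\kappa$ is a homology equivalence by Alexander duality. The second map is a homotopy equivalence by Lemma~\ref{lem_susp}(3). All three spaces are homotopy circles, so $X\to X_w$ is a homotopy equivalence. The same holds for~$w'$, and therefore $M\simeq S^1$.
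\end{proof}

\section{Topological type}\label{section_p1}

Throughout this section, $K$ and~$\pi$ are as in Theorem~\ref{thm_pairs}, $V$ is the vertex set of~$K$, and $P=K/\pi\cong\CP^2_9$. By Theorem~\ref{thm_rigid} the complex~$K$ satisfies complementarity, and hence so does~$P$. Let $u$ be a generator of $H^4(K;\Z)$. We use the classification of manifolds like a projective plane in the following form; see~\cite[Section~9]{Gai24a} for its PL version.

\begin{theorem}[Kramer~\cite{Kra03}]\label{thm_Kramer}
The first rational Pontryagin class of~$K$ is $2su$ for an odd integer~$s$. The manifold~$K$ is PL homeomorphic to~$\HP^2$ if and only if $s=\pm1$.
\end{theorem}

\subsection{An embedding of codimension two}
Let $\{v_i,v_i'\}$, $i=1,\ldots,6$, be the pairs of~$\pi$. Their join
$$
O=\{v_1,v_1'\}*\cdots*\{v_6,v_6'\}
$$
is the boundary of the cross-polytope in~$\R^6$. A \textit{transversal} is a $5$-simplex of~$O$, that is, a choice of one vertex from each pair.

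Subdivide $K$ stellarly at the midpoints of the six edges $v_iv_i'$, and call the result~$K'$. Identify the six midpoints and the three unpaired vertices with the vertices of~$P$. The simplices of~$K'$ are the sets $\tau\sqcup Y$ such that $\tau$ is a set of blocks, $Y\in O$, and the union of~$Y$ with all blocks of~$\tau$ belongs to~$K$. Thus
$$
P\subset K'\subset P*O.
$$
We put
$$
A=(P*O)\setminus O,\qquad N=K'\setminus O.
$$
Then $A$ is a $10$-manifold, and $N$ is an open subset of~$K$ embedded in~$A$ as a closed subset. The usual homeomorphism $A\cong P\times\R^6$ identifies $N$ with
\begin{equation}\label{eq_N}
\{(x,\xi)\in P\times\R^6\colon \supp x\sqcup\supp\xi\in K'\}.
\end{equation}
Here $\supp\xi$ consists of the $v_i$ with $\xi_i>0$ and the $v_i'$ with $\xi_i<0$. In particular, $N$ retracts by deformation onto~$P$.

\begin{propos}\label{propos_flat}
The embedding $N\subset A$ is topologically locally flat outside the $3$-skeleton of~$K'$.
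\end{propos}

\begin{proof}
Let $\sigma=\tau\sqcup Y$ be a simplex of~$K'$ with $\tau\ne\varnothing$ and $|\sigma|\ge5$. Put
$$
L_\sigma=\link(\sigma,K'),\qquad \Sigma_\sigma=\link(\sigma,P*O)=\link(\tau,P)*\link(Y,O).
$$
These are spheres of dimensions $q$ and $q+2$, where $q=8-|\sigma|\le3$. The complex $\link(Y,O)$ is a join of $r$ pairs of points, where
$$
r=6-|Y|=q-2+|\tau|.
$$
Near an interior point of~$\sigma$, the pair $(A,N)$ is the product of a Euclidean space with the cone over $(\Sigma_\sigma,L_\sigma)$. So we must show that the latter pair is topologically unknotted. First we prove by induction on~$q$ that $\Sigma_\sigma\setminus L_\sigma\simeq S^1$. For $q\le0$ there is nothing to prove.
\smallskip

\textsl{Case 1: $q=1$ and $r\ge1$, or $q=2$.} Here $r\ge1$, so $\Sigma_\sigma$ is a suspension whose poles form one of the pairs $\{v_i,v_i'\}$. By Lemma~\ref{lem_susp}, the complement is homotopy equivalent either to~$S^1$ or to the complement for one of the simplices $\sigma\cup\{v_i\}$ and $\sigma\cup\{v_i'\}$. The inductive hypothesis applies.
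\smallskip

\textsl{Case 2: $q=1$ and $r=0$.} Then $\tau=\{o\}$ is a vertex and $Y$ is a transversal. Fix~$o$, and call a transversal~$Y$ \textit{present} if $\{o\}\sqcup Y\in K'$. A present transversal gives a knot $\kappa_Y=L_{\{o\}\sqcup Y}$ in the $3$-sphere $\Sigma=\link(o,P)$.

Not all transversals are present. Indeed, the complement of~$\Sigma$ in the $7$-sphere $\link(o,K')$ has the homology of~$S^3$ and retracts by deformation onto $\link(o,K')\cap O$. So this intersection is not the whole $5$-sphere~$O$.

Let $Y$ be present, and let $Y'$ differ from~$Y$ only in the $i$th pair. Apply Lemma~\ref{lem_susp} to the $2$-sphere
$$
L_{\{o\}\sqcup(Y\cap Y')}\subset\Sigma*\{v_i,v_i'\}.
$$
If $Y'$ is not present, then $\kappa_Y$ bounds a PL disc in~$\Sigma$ and is unknotted. If $Y'$ is present, then $\Sigma\setminus\kappa_Y\simeq\Sigma\setminus\kappa_{Y'}$. Any present transversal can be turned into one that is not present by changing one pair at a time. Hence $\Sigma\setminus\kappa_Y\simeq S^1$ for every present~$Y$.
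\smallskip

\textsl{Case 3: $q=3$.} Here $r\ge2$, so $\Sigma_\sigma=\Sigma*Q$, where $Q$ is the join of two pairs and $\Sigma$ is a $3$-sphere. By Cases 1 and~2 and Dehn's lemma, the links in~$L_\sigma$ of the edges of~$Q$ are unknotted in~$\Sigma$. So Lemma~\ref{lem_square} applies.
\smallskip

Now we use induction on~$q$ once more. For $q=1$ the pair is unknotted by Dehn's lemma. For $q=2$ and $q=3$, it is locally flat by the inductive hypothesis, and its complement is a homotopy circle. Such a pair is topologically unknotted by the theorems of Freedman \cite[Theorem~11.7A]{FrQu90} for $q=2$ and Stallings~\cite{Sta63} for $q=3$.
\end{proof}

\subsection{The first Pontryagin class}
Orient $P$ so that its signature is~$1$. Then $\langle p_1(P),[P]\rangle=3$. The manifolds $A$ and~$N$ are orientable. Let $e\in H^2(A;\Z)\cong H^2(P;\Z)$ be Poincar\'e dual to the locally finite fundamental class of~$N$. Write $e$ as $k$ times a generator.

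\begin{propos}\label{propos_p1}
We have $\langle p_1(K),[P]\rangle=3-k^2$.
\end{propos}

\begin{proof}
Remove the $3$-skeleton of~$K'$ from $A$ and~$N$, and denote the results by $A_0$ and~$N_0$. By Proposition~\ref{propos_flat}, $N_0$ is locally flat in~$A_0$. Kirby and Siebenmann~\cite{KiSi75} proved that a locally flat submanifold of codimension two, in a manifold of dimension other than four, has a normal vector bundle. In our case this bundle is oriented, with Euler class~$e|_{N_0}$ and first Pontryagin class~$e^2|_{N_0}$. Hence
\begin{equation}\label{eq_Whitney}
p_1(A)|_{N_0}=p_1(N)|_{N_0}+e^2|_{N_0},
\end{equation}
where all classes are rational Pontryagin classes of topological manifolds.

The group $H^4(N,N_0;\Q)$ is isomorphic to the fourth locally finite homology group of $N\setminus N_0$. It vanishes, because $\dim(N\setminus N_0)\le3$. So the restriction $H^4(N;\Q)\to H^4(N_0;\Q)$ is injective, and \eqref{eq_Whitney} holds on all of~$N$. It remains to evaluate on~$[P]$, using that $A\cong P\times\R^6$ and that $N$ is open in~$K$.
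\end{proof}

\begin{propos}\label{propos_div}
The integer $\langle u,[P]\rangle$ is a multiple of~$k$.
\end{propos}

\begin{proof}
Some transversal~$Y$ is a simplex of~$K$. Indeed, if a transversal is not a simplex, then its complement is, and this complement contains the opposite transversal. Put $W=V\setminus Y$. Each block of~$\pi$ contains exactly one element of~$W$, so we may identify $W$ with the vertex set of~$P$. The $2$-sphere $S=\link(Y,K)$ is then identified with the subcomplex $\{\tau\colon\tau\sqcup Y\in K'\}$ of~$P$.

By~\eqref{eq_N}, the part of~$N$ over the open orthant corresponding to~$Y$ is the product of~$S$ with this orthant. Therefore $e|_P$ is Poincar\'e dual to~$\pm[S]$. So the image of $H_2(S;\Z)\to H_2(P;\Z)=\Z$ is~$k\Z$.

Take Alexander duals on the $9$-element set~$W$. Complementarity gives $P^*=P$ and $S^*=K[W]$. By the naturality of~\eqref{eq_AD}, the image of the restriction
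$$
H^4(K[W];\Z)\to H^4(P;\Z)=\Z
$$
is also~$k\Z$. Finally, the composition $P\subset K[W]\subset K$ is homotopic to the inclusion $P\subset K'$. Indeed, both maps send each simplex~$\tau$ into the simplex of~$K$ formed by the blocks of~$\tau$. So $u|_P$ lies in this image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pairs}]
Write $p_1(K)=2su$ and $\langle u,[P]\rangle=kl$, where $s$ and~$l$ are integers. Proposition~\ref{propos_p1} gives
$$
2skl=3-k^2.
$$
So $k$ divides~$3$. For both $k=\pm1$ and $k=\pm3$, we obtain $|sl|=1$. Thus $s=\pm1$, and $K$ is PL homeomorphic to~$\HP^2$ by Theorem~\ref{thm_Kramer}.
\end{proof}

\subsection{Involutions}
The last ingredient is a description of fixed point complexes, which Gaifullin derived from Smith theory without a computer.

\begin{propos}[Gaifullin~{\cite[Corollary~2.12]{Gai24a}}]\label{propos_inv}
Let $K$ be a $15$-vertex $\Z$-homology $8$-manifold with $H_*(K;\Z)\ncong H_*(S^8;\Z)$, and let $g\in\Sym(K)$ have order~$2$. Then $g$ fixes exactly three vertices, and $K/\pi\cong\CP^2_9$ for the partition~$\pi$ into $g$-orbits.
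\end{propos}

\begin{proof}[Proof of Theorem~\ref{thm_main}(2),(3)]
By assertion~(1), both Theorem~\ref{thm_Gai} and Proposition~\ref{propos_inv} apply to~$K$. A group of even order contains an involution, so (2) follows from Proposition~\ref{propos_inv} and Theorem~\ref{thm_pairs}. Assertion~(3) follows from~(2) and Theorem~\ref{thm_Gai}.
\end{proof}

\section{Concluding remarks and open questions}\label{section_conclude}

To settle Gaifullin's conjecture in dimension~$8$, it remains to determine~$p_1(K)$ when $\Sym(K)$ is trivial or isomorphic to~$\rC_3$. The triple flips of Brehm and K\"uhnel~\cite{BrKu92} preserve the PL type. So, by Theorem~\ref{thm_pairs}, a positive answer to the following question would suffice.

\begin{question}
Can every $15$-vertex combinatorial $8$-manifold like a projective plane be transformed by triple flips into a complex~$K$ with $K/\pi\cong\CP^2_9$ for some partition~$\pi$ into six pairs and three singletons?
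\end{question}

Gaifullin also asks whether his classification extends to $15$-vertex $8$-pseudomanifolds with complementarity \cite[Question~10.2(2)]{Gai24a}. Theorems~\ref{thm_rigid} and~\ref{thm_main} show that it does for those with a nontrivial product, in any degree and over any field. We do not know whether such a product always exists.

\begin{question}
Is there a pseudomanifold of positive dimension that satisfies complementarity and has no nontrivial product over any field?
\end{question}

Finally, let $K$ be any $27$-vertex complex with the integral cohomology ring of~$\OP^2$. Applying Theorem~\ref{thm_rigid} over every prime field, we see that $K$ is a $\Z$-homology $16$-manifold. Hence the restrictions on symmetry groups obtained in~\cite{Gai24b} hold for all such complexes. Our arguments go no further in this dimension. The links may have too many vertices for Theorem~\ref{thm_BD}, and the embedding of Section~\ref{section_p1} would have codimension four.

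\end{document}
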